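\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}

\begin{document}

\title[The comparison theorem for positive divisors]{A short proof of the
comparison theorem for positive symplectic divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a compact symplectic manifold and $\iota:Z\hookrightarrow X$ a
divisor, that is, a closed symplectic submanifold of codimension two. When
counting curves in $X$ one may ignore $Z$, or one may record how the curves
meet it. The second count is the relative Gromov-Witten theory of Li-Ruan
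\cite{LR} and Ionel-Parker \cite{IP1}, and the degeneration formula
\cite{LR,IP2,Li} ties it to the first.

In general the two theories are related by the triangular system of Maulik
and Pandharipande \cite{MP}. Hu and Ruan \cite{HR} found a closed formula in
genus zero when the normal bundle $N$ of $Z$ is positive enough. In their
terminology, $Z$ is {\em positive} if it has a tame almost complex structure
$J$ such that $N$ has positive degree on every nonconstant $J$-sphere. A class
$0\ne b\in H_2(Z,\Z)$ is {\em stably effective} if some genus zero invariant
of $Z$ in class $b$ is nonzero. Put
$$
V=\min\{c_1(N)(b)\mid b\ \mbox{is stably effective}\},
$$
with $V=\infty$ if there is no such class, and let $\iota^!$ be the
push-forward in cohomology.

\begin{theorem}[Hu-Ruan]\label{main}
Let $Z$ be positive, $l\le V$ and $0\neq A\in H_2(X,\Z)$. For all
$\alpha_i\in H^*(X,\R)$ and $\beta_j\in H^*(Z,\R)$,
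$$
\langle\alpha_1,\dots,\alpha_\mu,\iota^!\beta_1,\dots,\iota^!\beta_l\rangle^X_A
=\sum_{\mathcal T}\langle\alpha_1,\dots,\alpha_\mu\mid{\mathcal T}\rangle^{X,Z}_A .
$$
The sum is over the weighted partitions
${\mathcal T}=\{(1,\gamma_1),\dots,(1,\gamma_q),(1,1),\dots,(1,1)\}$ of
$Z\cdot A$, one for each division of $\{1,\dots,l\}$ into $q\le Z\cdot A$
blocks, where $\gamma_i$ is the product of the $\beta_j$ in the $i$th block.
\end{theorem}

The unit $1\in H^0(Z)$ is written $[Z]$ in \cite{HR}. The signs and symmetry
factors of the sum are left implicit there, and we spell them out in
(\ref{expand}). The condition $A\neq0$ is also implicit there. It is needed
because $\langle\alpha_1,\alpha_2,\iota^!\beta\rangle^X_0$ can be nonzero
while the sum is empty.

The purpose of this paper is to give a simpler proof. In \cite{HR}, all $l$
classes $\iota^!\beta_j$ are moved at once into the bundle
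$Y=\PP(N\oplus\C)$. Three tools are then needed. The first is the
reconstruction of the invariants of $Y$ from those of $Z$ by virtual
localization \cite{MP}, which is how stably effective classes enter. The
second is a computation of the obstruction space of every genus zero relative
stable map to $Y$, including nodal and multi-level ones \cite[\S3.2]{HR}. The
third is a reduction of fiber class invariants to the equivariant theory of
$\PP^1$ \cite[\S3.1]{HR}.

We use none of these. We move the classes into $Y$ {\em one at a time}, so
that $Y$ never carries more than one insertion which is not pulled back from
$Z$. The invariants that arise are determined by a dimension count, together
with the fact that a meromorphic section over $\PP^1$ is fixed up to scale by
its divisor. Each unwanted term turns out to be a primary invariant of $Z$
which has an insertion $1$ or a class that is not stably effective, and so it
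vanishes.

Several of the ideas have earlier sources. Specializing constraints into a
divisor one by one is the method of Caporaso-Harris \cite{CH}, Vakil \cite{Va}
and Gathmann \cite{G1}, and Lemma \ref{transfer} is a simple symplectic
instance of their recursions; compare \cite{IP2}. The dimension count in
Proposition \ref{vanish} is that of McDuff \cite[Lemma 2.8]{M}, who combines
it with localization. Perturbations lifted from the divisor are used by her
and by Tehrani-Zinger \cite{TZ}, who prove Lemma \ref{base} for divisors
containing no relevant curves. For projective $Z$, Proposition \ref{tube} is a
form of the known evaluation of genus zero rubber invariants
\cite{G2,LLQW}, and Katz \cite[Theorem 5.1.7]{K} treats projective space by a
similar lifting argument. Our contribution is the observation that these two
elementary propositions, both proved below, suffice for Theorem \ref{main}.

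The same argument covers $l=V+1$, with one extra term (Theorem
\ref{comparison}). This gives the second main theorem of \cite{HR}, which is
stated there for $c\ge2$.

\begin{theorem}\label{second}
If a compact symplectic manifold $X$ of dimension $2n\ge4$ contains a divisor
symplectomorphic to $\PP^{n-1}$ with normal Chern number $c\ge1$, then $X$ is
strongly rationally connected.
\end{theorem}

Section two states the foundational facts that we use. Section three computes
the required invariants of $Y$. Theorem \ref{main} is proved in section four,
and Theorem \ref{second} in section five.

\section{Preliminaries}

As in \cite{HR}, we take as given the virtual construction of the invariants
\cite{FO,R,LR} and the degeneration formula. Nothing in this section involves
positivity. Throughout, $\dim X=2n$, all invariants are primary and of genus
zero, and odd classes obey the usual sign rule. We write $\alpha$ for a list
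$\alpha_1,\dots,\alpha_\mu$.

\subsection{GW-invariants}\label{gw}

By linearity and Thom's theorem, we may represent the insertions by smooth
maps of closed oriented manifolds, called {\em constraints}. The
Cauchy-Riemann equation is replaced by $\bar\partial_Ju=\nu(u)$, with $\nu$
small and multivalued. Locally, a branch of $\nu$ is a sum of cut-off
multiples of terms of the following kind: one stabilizes the domain by
auxiliary marked points, and pulls back from the universal curve a fixed
$(0,1)$-form with values in vector fields on the target.

By a {\em solution} we mean a stable map, in any stratum, which satisfies the
perturbed equation and meets the constraints. We use the definition of the
invariants in the following form.

\begin{enumerate}
\item[(P1)] If there are finitely many solutions, and each has smooth domain
and is cut out transversally, then the invariant is their number, counted with
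signs and rational weights. In particular it is zero if there is no solution.
\item[(P2)] For generic $\nu$, the hypothesis of (P1) holds if the total
degree of the insertions equals the virtual dimension. If the total degree is
larger, there is no solution.
\end{enumerate}

Property (P1) is the computation of an Euler number from the zeros of a
multisection, so it requires transversality only at the solutions. We also use
the fundamental class and degree zero axioms \cite{KM,FO}.

\begin{enumerate}
\item[(A1)] An invariant in a nonzero class vanishes if one insertion is $1$.
\item[(A2)] An invariant in class zero vanishes unless it has exactly three
insertions. In that case it is the integral of their product.
\end{enumerate}

\subsection{Relative GW-invariants}

Let $\pi:Y=\PP(N\oplus\C)\to Z$ be the projection. The zero section $Z_0$ has
normal bundle $N$, and the infinity section $Z_\infty$ has normal bundle
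$N^*$.

The target of a relative stable map to $(X,Z)$ is $X$ with a chain of copies
of $Y$ attached along $Z$. These copies are the {\em extra levels}, and maps
to them are taken modulo the $\C^*$-action on the fibers. The preimage of a
divisor between two levels consists of nodes. The preimage of the last copy of
$Z$ consists of the relative marked points, or {\em contact points}. Absolute
marked points are evaluated after collapsing the extra levels onto $Z$.

A {\em trivial cylinder} is a component which covers a fiber by $z\mapsto z^s$
and has no special points other than $0$ and $\infty$. Stability means that
every constant component has at least three special points, and that no extra
level contains only trivial cylinders. With $m$ marked points in all, absolute
and relative, the complex virtual dimension in class $A$ is
\begin{equation}\label{vdim}
c_1(X)(A)-Z\cdot A+n-3+m .
\end{equation}
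Property (P1) holds for relative invariants, with perturbations that are
tangent to the divisor and $\C^*$-invariant near it and on the extra levels.

Let $d=Z\cdot A$. For $\delta\in H^*(Z^d)$, let
$\langle\alpha\mid\delta\rangle_A$ be the invariant of $(X,Z)$ with $d$
{\em ordered} contact points of order one and relative insertion $\delta$. It
is zero by convention if $d<0$. For $\beta\in H^*(Z)$ put
$$
\widehat\beta=\sum_{a=1}^d{\rm pr}_a^*\beta\in H^*(Z^d).
$$
The terms of $\widehat\beta_1\cdots\widehat\beta_l$ correspond to the maps
$\{1,\dots,l\}\to\{1,\dots,d\}$, and each division into $q$ blocks comes from
$d!/(d-q)!$ of these maps. Hence the sum in Theorem \ref{main} is
\begin{equation}\label{expand}
\sum_{\mathcal T}\langle\alpha\mid{\mathcal T}\rangle^{X,Z}_A
=\frac1{d!}\langle\alpha\mid\widehat\beta_1\cdots\widehat\beta_l\rangle_A .
\end{equation}
On the left, the $d-q$ unconstrained contact points are unordered, and each
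term carries the sign of the reordering of the $\beta_j$.

\subsection{Degeneration formula}

Cut $X$ along the boundary of a thin tubular neighborhood of $Z$. The result
is $X\cup Y$, with $Z\subset X$ glued to $Z_\infty$, and the original divisor
becomes $Z_0$. The composite $X\to X\cup Y\to X$, where the second map
collapses $Y$ by $\pi$, is homotopic to the identity. So there are no
vanishing cycles, and every $\alpha_i\in H^*(X)$ is induced by the pair
$(\alpha_i,\pi^*\iota^*\alpha_i)$. We call this the {\em standard extension}.
A class $\iota^!\beta$ can be supported near $Z$, so it is also induced by the
pair $(0,[Z_0]\cdot\pi^*\beta)$.

Once the insertions are extended, the degeneration formula \cite{LR} (see also
\cite{IP2,Li}) writes an invariant of $X$ in class $A$ as
\begin{equation}\label{df}
\sum_\Gamma\frac{\prod_e s_e}{|{\rm Aut}\,\Gamma|}\,\langle\Gamma\rangle .
\end{equation}
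Here $\Gamma$ is a tree, and each edge $e$ joins an $X$-vertex to a $Y$-vertex
and has a contact order $s_e\geq 1$. The marked points are distributed among
the vertices. Each vertex has a homology class, and the images of these
classes in $X$ add up to $A$. An $X$-vertex stands for an invariant of
$(X,Z)$, and a $Y$-vertex for an invariant of $(Y,Z_\infty)$, with one contact
point for each adjacent edge. The number $\langle\Gamma\rangle$ is the product
of these invariants, with the diagonal class of $Z\times Z$ inserted along
every edge.

The cut is disjoint from $Z$, and (\ref{df}) holds equally for an invariant of
the pair $(X,Z)$; this is the form used, for example, in \cite{MP}. The
$Y$-vertices then stand for invariants of $(Y,Z_0\cup Z_\infty)$. The original
contact points are distributed among them as contact points on $Z_0$, which we
call {\em legs}.

\section{Relative GW-invariants of $\PP^1$-bundles}

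We may treat the components of $Z$ separately, so in this section $Z$ is
connected. Let $D$ be $Z_\infty$ or $Z_0\cup Z_\infty$, and let $F$ be the
fiber class. Consider an invariant of $(Y,D)$ in class $B$ with $m$ marked
points in all. Put
$$
b=\pi_*B,\qquad
\epsilon=\begin{cases}Z_0\cdot B&\mbox{if }D=Z_\infty,\\
0&\mbox{if }D=Z_0\cup Z_\infty.\end{cases}
$$
We have $c_1(Y)(B)=c_1(Z)(b)+Z_0\cdot B+Z_\infty\cdot B$ and
\begin{equation}\label{balance}
Z_0\cdot B=c_1(N)(b)+Z_\infty\cdot B .
\end{equation}
By (\ref{vdim}), the complex virtual dimension is
\begin{equation}\label{gap}
\big(c_1(Z)(b)+n-4+m\big)+1+\epsilon .
\end{equation}
The bracket is the virtual dimension for $m$-pointed curves of class $b$ in
$Z$.

Fix a Hermitian connection on $N$. It lifts $J$ to a $\C^*$-invariant almost
complex structure on $Y$, which is tame because the neighborhood that we cut
out is thin. Given a perturbation $\nu$ for $Z$, let $\tilde\nu(u)$ be the
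horizontal lift of $\nu(\pi\circ u)$, on every level. Here $\nu(\pi\circ u)$
is given by the local recipe of \S\ref{gw}. As for a pull-back under a
forgetful map, it is zero on the components that are contracted when
$\pi\circ u$ is stabilized. The perturbation $\tilde\nu$ is $\C^*$-invariant
and tangent to both sections, so it may be used in (P1).

The horizontal and vertical parts of $\bar\partial u=\tilde\nu(u)$ say that,
on each component,
\begin{equation}\label{split}
\begin{array}{l}
v=\pi\circ u\ \mbox{ satisfies }\ \bar\partial_Jv=\nu(v),\\[2pt]
u\ \mbox{ is a meromorphic section of }\ v^*N .
\end{array}
\end{equation}
The holomorphic structure on $v^*N$ is that of the pulled-back connection. On
a contracted component, $v$ is holomorphic and null-homologous, hence
constant. So the stabilization of $v$ satisfies the perturbed equation in $Z$
and has the same values at the marked points. We call it the {\em projection}
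of $u$.

\subsection{A vanishing theorem}

\begin{prop}\label{vanish}
Let $Z$ be positive. Consider an invariant of $(Y,D)$ whose absolute
insertions are pulled back from $Z$, and whose contact points on $Z_0$, if
any, have order one. It vanishes unless $B=F$ and there is no absolute marked
point. In that case it is the integral over $Z$ of the product of its one or
two relative insertions.
\end{prop}

\begin{proof}
We may assume that the moduli space is nonempty and that the total degree of
the insertions is twice (\ref{gap}). Then $c_1(N)(b)\ge0$ by positivity, so
$\epsilon\ge0$ by (\ref{balance}). Choose generic constraints in $Z$, and use
their preimages under $\pi$ at the absolute marked points.

Suppose $b\neq0$. By (\ref{gap}) and (P2), there is no solution in $Z$ for
generic $\nu$. A solution for $\tilde\nu$ would project to one. So there is
none, and the invariant is zero by (P1).

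Suppose $b=0$, so that $B=sF$, and take $\nu=0$. A solution lies over a single
point of $Z$, which belongs to all the constraints. Their total codimension is
$2(n-3+m+\epsilon)$, so there is no solution unless $m+\epsilon\le2$. Constant
maps need $m\ge3$, so $s\ge1$. If $D=Z_\infty$, then $\epsilon=s$ and $m\ge1$,
which forces $s=m=1$. If $D=Z_0\cup Z_\infty$, then $m\ge s+1$, which forces
$s=1$ and $m=2$. In both cases the moduli space is the space $Z$ of fibers. It
is regular because a fiber has trivial normal bundle, and its evaluation maps
are the identity.
\end{proof}

\subsection{A nonvanishing theorem}

\begin{prop}\label{tube}
Let $D=Z_0\cup Z_\infty$ and $\gamma_1,\dots,\gamma_m\in H^*(Z)$. Insert
$[Z_0]\cdot\pi^*\gamma_1$ at an absolute marked point $x$. At the other marked
points insert $\gamma_2,\dots,\gamma_m$, pulled back by $\pi$ if the point is
absolute. For any contact orders adding up to $Z_0\cdot B$ on $Z_0$ and to
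$Z_\infty\cdot B$ on $Z_\infty$, the resulting invariant of $(Y,D)$ equals
$\langle\gamma_1,\dots,\gamma_m\rangle^Z_b$.
\end{prop}

\begin{proof}
If $b=0$ and $m<3$, both moduli spaces are empty. Otherwise, by (\ref{gap}),
the two invariants have the same degree condition, and we assume that it
holds. Choose constraints $W_i\to Z$ for the $\gamma_i$ and a generic $\nu$.
By (P2), the invariant of $Z$ counts finitely many transverse solutions
$v:\PP^1\to Z$.

Choose a smooth section $\sigma$ of $N$ which is nonzero at the finitely many
points $v(x)$. It is homotopic to the zero section, so we may take
$\sigma(W_1)\subset Y$ as the constraint at $x$. At the other points we take
the $W_i$ or their preimages. Every solution $u$ for $\tilde\nu$ then projects
to one of the $v$, and satisfies
\begin{equation}\label{scale}
u(x)=\sigma(v(x))\notin D .
\end{equation}

We first show that $u$ has smooth domain. Let $C$ be the component that
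survives in the projection. The other components form trees attached to $C$.
Each tree has at most one marked point, since the marked points of $v$ are
distinct. So a tree with $t$ components has at most $2(t-1)+1+1=2t$ special
points. On the other hand, each of its components is constant, with at least
three special points, or covers a fiber, with at least two. Hence they are all
trivial cylinders. In particular $x\in C$, and by (\ref{scale}) $C$ is not on
an extra level. By stability there is no extra level. A trivial cylinder then
cannot contain a node, so the domain is $C$.

By (\ref{split}), the solutions over $v$ are therefore the meromorphic
sections of $v^*N$ which have the prescribed zeros and poles and satisfy
(\ref{scale}). By (\ref{balance}), the prescribed divisor has the degree of
$v^*N$. Since $C=\PP^1$, a section with this divisor exists and is unique up
to a scalar, and (\ref{scale}) fixes the scalar. So each $v$ has exactly one
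lift $u$. It has the same automorphisms as $v$, and hence the same weight.

Finally, the vertical variations of $u$ that preserve its zeros and poles are
$\varphi u$ with $\varphi:\PP^1\to\C$. By (\ref{split}) and (\ref{scale}), the
linearized problem at $u$ is block triangular. One diagonal block is the
linearized problem at $v$. The other is
$\varphi\mapsto(\bar\partial\varphi,\varphi(x))$, which is a complex linear
isomorphism on $\PP^1$. So $u$ is transverse and has the sign of $v$, and (P1)
gives the result.
\end{proof}

\section{A comparison theorem}

In this section $Z$ is positive, $A\ne0$ and $d=Z\cdot A$. The first lemma is
the case $l=0$. The second moves one class to the contact points.

\begin{lemma}\label{base}
$\displaystyle\langle\alpha\rangle^X_A=\frac1{d!}\langle\alpha\mid1\rangle_A$
if $d\geq0$, and $\langle\alpha\rangle^X_A=0$ if $d<0$.
\end{lemma}

\begin{proof}
Apply (\ref{df}) with the standard extensions. By Proposition \ref{vanish},
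every $Y$-vertex of a contributing tree is an unmarked fiber with a single
edge, and it puts the insertion $1$ at the other end of that edge. So $\Gamma$
is a star, whose center is an $X$-vertex of class $A$ with $d$ edges. It has
$d!$ automorphisms. If $d<0$ there is no such tree.
\end{proof}

\begin{lemma}\label{transfer}
Let $\delta=\delta_1\otimes\dots\otimes\delta_d$, where at most $V$ of the
$\delta_a\in H^*(Z)$ are different from $1$. Then for every $\beta\in H^*(Z)$,
\begin{equation}\label{step}
\langle\alpha,\iota^!\beta\mid\delta\rangle_A
=\langle\alpha\mid\widehat\beta\,\delta\rangle_A
+\sum_{\iota_*b=A}\langle\iota^*\alpha,\beta,\delta_1,\dots,\delta_d\rangle^Z_b .
\end{equation}
\end{lemma}

\begin{proof}
Apply (\ref{df}) to the left side. Extend $\iota^!\beta$ as
$(0,[Z_0]\cdot\pi^*\beta)$ and use the standard extensions for $\alpha$. In a
contributing tree, the marked point carrying $\beta$ lies on a $Y$-vertex $w$.
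By Proposition \ref{vanish}, every other $Y$-vertex is a fiber with one edge
and one leg, and it passes the insertion $\delta_a$ of its leg to the other
end of its edge.

By Proposition \ref{tube}, $w$ contributes an invariant of $Z$ in some class
$b$. Its insertions include $\beta$ and the $\delta_a$ of the legs of $w$. By
(\ref{balance}), the number of these legs is
\begin{equation}\label{legs}
c_1(N)(b)+\sum_{e\ni w}s_e .
\end{equation}
There are three cases.

(i) {\em $w$ has no edge.} Then $w$ is the whole tree. These terms give the
last sum in (\ref{step}).

(ii) {\em $w$ has an edge and $b\ne0$.} If $b$ is not stably effective, the
term is zero by definition. If it is, then $w$ has more than $V$ legs by
(\ref{legs}). One of them carries the insertion $1$, and the term is zero by
(A1).

(iii) {\em $w$ has an edge and $b=0$.} By (\ref{legs}), $w$ also has a leg. By
(A2) it has exactly three special points: the point carrying $\beta$, one leg
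$a$, and one edge, whose order is one by (\ref{legs}). It passes
$\beta\delta_a$ to the other end of this edge. So $\Gamma$ is a star around an
$X$-vertex of class $A$. It has no automorphisms, since the legs are ordered,
and it contributes $\langle\alpha\mid{\rm pr}_a^*\beta\cdot\delta\rangle_A$.
The sum over $a$ is $\langle\alpha\mid\widehat\beta\,\delta\rangle_A$.
\end{proof}

By (\ref{expand}), Theorem \ref{main} is the case $l\le V$ of the next
statement.

\begin{theorem}\label{comparison}
If $l\le V+1$, then
$$
\langle\alpha,\iota^!\beta_1,\dots,\iota^!\beta_l\rangle^X_A
=\frac1{d!}\langle\alpha\mid\widehat\beta_1\cdots\widehat\beta_l\rangle_A+R .
$$
Here $R=0$ unless $l=V+1$ and $d=V$, in which case
$$
R=\sum_{\iota_*b=A}\langle\iota^*\alpha,\beta_1,\dots,\beta_l\rangle^Z_b .
$$
For $d<0$ the right side is read as zero.
\end{theorem}

\begin{proof}
By Lemma \ref{base} we may assume $d\ge0$, and the left side equals
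$$
\frac1{d!}\langle\alpha,\iota^!\beta_1,\dots,\iota^!\beta_l\mid1\rangle_A .
$$
Apply Lemma \ref{transfer} to $\beta_l,\beta_{l-1},\dots,\beta_1$ in turn,
treating the classes not yet moved as part of $\alpha$. This is allowed: after
$i\le l-1\le V$ steps, the relative insertion is a sum of tensors with at most
$i$ factors different from $1$. After $l$ steps it is
$\widehat\beta_1\cdots\widehat\beta_l$.

It remains to collect the last sums in (\ref{step}). Their classes $b$ are
nonzero and satisfy $c_1(N)(b)=d$. A nonzero term in step $i+1$ therefore
needs $d\ge V$ by the definition of $V$, and $d\le i$ by (A1). Since
$i\le l-1\le V$, this forces $d=i=l-1=V$. In that case (A1) leaves only the
$d!$ terms of $\widehat\beta_2\cdots\widehat\beta_l$ that put one class at
each contact point, and each of them contributes $R/d!$.
\end{proof}

\begin{example}
Let $Z$ be a plane in $\PP^3$, so that $V=1$. To count the lines meeting four
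lines, place two of the four in $Z$. Theorem \ref{comparison} then gives
Schubert's $2=1+1$: one line passes through the intersection point of these
two, and one lies in $Z$.

The bound $l\le V+1$ is sharp. For a line $Z\subset\PP^2$, the conic count
$\langle pt,pt,\iota^!pt,\iota^!pt,\iota^!pt\rangle$ is $1$, while
$\widehat{pt}^{\,3}=0$ in $H^*(Z^2)$.
\end{example}

\section{Rationally connected symplectic divisors}

Following \cite{HR}, we say that $X$ is {\em $k$-point strongly rationally
connected} if it has a nonzero primary genus zero invariant, in a nonzero
class, with at least $k$ point insertions. For $k=2$ one omits ``$k$-point''.
The deduction below follows the plan of \cite[\S5.2]{HR}.

\begin{theorem}\label{rc}
Let $Z$ be a connected positive divisor with $\dim Z>0$ and $V<\infty$.
Suppose that $Z\cdot A=V$, that $\beta_1=\dots=\beta_k=pt$, and that
$$
\sum_{\iota_*b=A}\langle\iota^*\alpha,\beta_1,\dots,\beta_{V+1}\rangle^Z_b\neq0 .
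$$
Then $X$ is $k$-point strongly rationally connected.
\end{theorem}

\begin{proof}
Since $V\geq1$, we have $A\ne0$. Suppose that all invariants of $X$ in class
$A$ with $k$ point insertions vanish. We claim that
$$
\langle\alpha\mid\delta_1\otimes\dots\otimes\delta_q\otimes1\otimes\dots\otimes1\rangle_A=0
$$
whenever $k\le q\le V$ and $\delta_1=\dots=\delta_k=pt$. Apply Theorem
\ref{main} to $\delta_1,\dots,\delta_q$. Its left side vanishes, because
$\iota^!pt=pt$. Its right side is a nonzero multiple of the invariant in
question, plus terms with fewer than $q$ blocks. In such a term, either two
point classes share a block and their product is zero, or $k$ of the blocks
carry multiples of $pt$. The claim follows by induction on $q$.

For the same reason, every term of
$\langle\alpha\mid\widehat\beta_1\cdots\widehat\beta_{V+1}\rangle_A$ vanishes.
Theorem \ref{comparison} with $l=V+1$ now gives $R=0$, contrary to the
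hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The divisor $Z\cong\PP^{n-1}$ is positive, and $V=c$. Let $b$ be the class of
a line and $A=\iota_*b$. No other class of $Z$ maps to $A$, since classes of
$Z$ are distinguished by their symplectic area. If $h$ is the hyperplane
class, then $\langle pt,pt,h,\dots,h\rangle^Z_b=1$, with $c-1$ copies of $h$.
So Theorem \ref{rc} applies with $k=2$.
\end{proof}

\begin{thebibliography}{LLQW}
\bibitem[CH]{CH} L. Caporaso, J. Harris, Counting plane curves of any genus,
Invent. Math. 131 (1998), 345-392.
\bibitem[FO]{FO} K. Fukaya, K. Ono, Arnold conjecture and Gromov-Witten
invariant, Topology 38 (1999), 933-1048.
\bibitem[G1]{G1} A. Gathmann, Absolute and relative Gromov-Witten invariants
of very ample hypersurfaces, Duke Math. J. 115 (2002), 171-203.
\bibitem[G2]{G2} A. Gathmann, Gromov-Witten invariants of hypersurfaces,
Habilitation thesis, Kaiserslautern, 2003.
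\bibitem[HR]{HR} J. Hu, Y. Ruan, Positive divisors in symplectic geometry,
arXiv:0802.0590.
\bibitem[IP1]{IP1} E. Ionel, T. Parker, Relative Gromov-Witten invariants,
Ann. of Math. 157 (2003), 45-96.
\bibitem[IP2]{IP2} E. Ionel, T. Parker, The symplectic sum formula for
Gromov-Witten invariants, Ann. of Math. 159 (2004), 935-1025.
\bibitem[K]{K} E. Katz, Formalism for relative Gromov-Witten invariants,
arXiv:math/0507321.
\bibitem[KM]{KM} M. Kontsevich, Yu. Manin, Gromov-Witten classes, quantum
cohomology, and enumerative geometry, Comm. Math. Phys. 164 (1994), 525-562.
\bibitem[LLQW]{LLQW} Y.-P. Lee, H.-W. Lin, F. Qu, C.-L. Wang, Invariance of
quantum rings under ordinary flops: III, arXiv:1401.7097.
\bibitem[Li]{Li} J. Li, A degeneration formula of GW-invariants, J. Diff.
Geom. 60 (2002), 199-293.
\bibitem[LR]{LR} A.-M. Li, Y. Ruan, Symplectic surgery and Gromov-Witten
invariants of Calabi-Yau 3-folds, Invent. Math. 145 (2001), 151-218.
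\bibitem[MP]{MP} D. Maulik, R. Pandharipande, A topological view of
Gromov-Witten theory, Topology 45 (2006), 887-918.
\bibitem[M]{M} D. McDuff, Comparing absolute and relative Gromov-Witten
invariants, arXiv:0809.3534.
\bibitem[R]{R} Y. Ruan, Virtual neighborhoods and pseudo-holomorphic curves,
Turkish J. Math. 23 (1999), 161-231.
\bibitem[TZ]{TZ} M. F. Tehrani, A. Zinger, Absolute vs. relative
Gromov-Witten invariants, arXiv:1405.2045.
\bibitem[Va]{Va} R. Vakil, The enumerative geometry of rational and elliptic
curves in projective space, J. Reine Angew. Math. 529 (2000), 101-153.
\end{thebibliography}

\end{document}
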